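\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Fh}{{\mathcal F}}
\newcommand{\Gh}{{\mathcal G}}
\newcommand{\Zh}{{\mathcal Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dr}{\mathrm{dr}\,}
\newcommand{\sa}{\mathrm{sa}}

\newcounter{number}[section]
\renewcommand{\thenumber}{\arabic{section}.\arabic{number}}
\newcommand{\bn}{\par\medskip\noindent\refstepcounter{number}\thenumber\ }
\newcommand{\en}{\par}
\newenvironment{ntheorem}{\noindent{\sc Theorem:} \it}{\par}
\newenvironment{nlemma}{\noindent{\sc Lemma:} \it}{\par}
\newenvironment{ndefn}{\noindent{\sc Definition:} \it}{\par}
\newenvironment{ncor}{\noindent{\sc Corollary:} \it}{\par}
\newenvironment{nproof}{\par\smallskip\noindent{\sc Proof:}}{\mbox{}\hfill
\rule[-.2ex]{.25em}{1.8ex}\par}

\begin{document}

\title[Locally finite decomposition rank and tracial rank zero]{{\sc From locally
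finite decomposition rank to tracial rank zero: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of Winter's theorem that a separable simple unital
$\Zh$-stable $C^{*}$-algebra with real rank zero and locally finite decomposition
rank has tracial rank zero. The proof consists of one improvement step, performed
in a corner of the ultrapower, from which only a system of matrix units has to be
lifted. It applies to subalgebras of finite decomposition rank in any unital
$\Zh$-stable $C^{*}$-algebra of real rank zero, simple or not.
\end{abstract}

\maketitle

\section{Introduction}

A simple unital $C^{*}$-algebra has tracial rank zero if, away from an arbitrarily
small corner, it can be approximated by finite-dimensional subalgebras. Lin
classified the separable nuclear algebras of this kind which satisfy the Universal
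Coefficient Theorem (UCT) in \cite{L2}, so it is of interest to derive the property
from more accessible hypotheses. Winter did this for separable simple unital
algebras which have real rank zero and absorb the Jiang--Su algebra $\Zh$. He first
assumed finite decomposition rank \cite{W2}, and then only locally finite
decomposition rank \cite[Theorem 2.1]{W3}. In these notes we give a short proof of
the second theorem, which contains the first.

The basic mechanism is Winter's. The algebra $\Zh$ is used to make the $n+1$
summands of an $n$-decomposable approximation orthogonal. Real rank zero then yields
a finite-dimensional subalgebra which covers a definite proportion of every trace,
and the process is repeated on the remainder. In \cite{W3} the repetition requires a
long excision lemma, a separate commutator lemma, and two inductions running in
opposite directions. Our contribution is a form of the induction in which none of
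these is needed; Section 3 explains the difference.

The closest other work is that of Ng and Winter \cite[Section 2]{NW}, who use
sequence algebras to obtain tracial approximations for homomorphic images of
commutative $C^{*}$-algebras. Winter's theorem can nowadays also be reached through
deeper results. By \cite[Theorem B]{CETWW}, a finite, separable, simple, unital,
nuclear and $\Zh$-stable algebra whose traces are quasidiagonal has finite
decomposition rank, after which \cite{W2} applies. A recent preprint of Lin
\cite[Theorem 1.2]{L3} replaces locally finite decomposition rank by finiteness and
nuclearity, as the outcome of a theory of tracial approximation by cones. That
statement is more general than the one proved here. We use none of these results,
and no result of \cite{W2} or \cite{W3}.

Section 1 fixes definitions and lists the standard facts we quote. The main result
is stated in Section 2 and the strategy is described in Section 3. The proof
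occupies Sections 4, 5 and 6.

\section{Decomposition rank and tracial rank}

We write c.p.c.\ for completely positive contractive, $A_{\sa}$ for the self-adjoint
part of $A$, and $T(A)$ for its tracial state space. A c.p.c.\ map has order zero if
it preserves orthogonality.

\bn
\begin{ndefn}
{\rm (\cite{KW}, \cite{W3})} A $C^{*}$-algebra $B$ has decomposition rank at most
$n$, written $\dr B \le n$, if $\mathrm{id}_{B}$ is a point-norm limit of
compositions of c.p.c.\ maps
\[
B \stackrel{\psi}{\longrightarrow} F_{0} \oplus \ldots \oplus F_{n}
\stackrel{\varphi}{\longrightarrow} B
\]
with each $F_{j}$ finite-dimensional and each $\varphi|_{F_{j}}$ of order zero. A
$C^{*}$-algebra has locally finite decomposition rank if each of its finite subsets
lies arbitrarily close to $C^{*}$-subalgebras of finite decomposition rank.
\end{ndefn}
\en

\bn
\label{d-tr0}
\begin{ndefn}
{\rm (\cite[Definition 3.6.2]{L1})} A simple unital $C^{*}$-algebra $A$ has tracial
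rank zero if, given a finite set $\Fh \subset A$, $\varepsilon>0$ and
$0 \neq a \in A_{+}$, there is a nonzero finite-dimensional $C^{*}$-subalgebra
$D \subset A$ whose unit $p$ satisfies
\begin{itemize}
\item[(i)] $\|[p,x]\|<\varepsilon$ and $\dist(pxp,D)<\varepsilon$ for all $x \in \Fh$;
\item[(ii)] $\be_{A}-p$ is Murray--von Neumann equivalent to a projection in
$\overline{aAa}$.
\end{itemize}
\end{ndefn}
\en

\bn
For self-adjoint $x$, one number controls both parts of (i):
\begin{equation}
\label{one-sided}
\|[p,x]\| \le \dist(px,D) \quad \mbox{and} \quad \dist(pxp,D) \le \dist(px,D) \, .
\end{equation}
Indeed, $\|[p,x]\|=\|px(\be-p)\|$, and for $d \in D$ we have
$px(\be-p)=(px-d)(\be-p)$ and $pxp-d=(px-d)p$.
\en

\bn
\label{facts}
Fix a free ultrafilter $\omega$ on $\N$, and regard $A$ as a subalgebra of its norm
ultrapower $A_{\omega}$. We shall quote the following facts.
\begin{itemize}
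\item[(a)] Real rank zero means that the self-adjoint elements with finite spectrum
are dense in $A_{\sa}$. It passes to hereditary subalgebras \cite{BP}. It also passes
to $A_{\omega}$, as one sees by rounding spectra to a fixed finite grid.
\item[(b)] If $\Phi:F \to M$ is c.p.c.\ of order zero and $F$ is unital, then
$\Phi=\Phi(\be)\pi(\,\cdot\,)$ for a $*$-homomorphism $\pi:F \to M^{**}$ whose range
commutes with $\Phi(\be)$; see \cite{WZ}.
\item[(c)] Matrix units lift: a $*$-homomorphism from a finite-dimensional
$C^{*}$-algebra $E$ into an ultraproduct $\prod_{\omega}A_{k}$ is induced by a
sequence of $*$-homomorphisms $E \to A_{k}$; see \cite[Chapter 14]{Lo}.
\item[(d)] $\Zh$ is simple, unital and infinite-dimensional, has a unique tracial
state $\tau_{\Zh}$, and satisfies $\Zh \cong \Zh^{\otimes \infty}$; see \cite{JS}.
\item[(e)] A separable unital $C^{*}$-algebra of finite decomposition rank is
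quasidiagonal \cite[Section 5]{KW}, and so has a tracial state \cite[Section 7.1]{BO}.
\item[(f)] Let $A$ be simple, unital, exact and $\Zh$-stable. If projections
$p,q \in A$ satisfy $\tau(p)<\tau(q)$ for all $\tau \in T(A)$, then $p$ is equivalent
to a subprojection of $q$; see \cite[Corollary 4.6]{R}.
\end{itemize}
The last two enter only in Section 6, to pass from traces to \ref{d-tr0}(ii).
\en

\section{The main result}

\bn
\label{main}
\begin{ntheorem}
{\rm (Winter)} Every separable simple unital $\Zh$-stable $C^{*}$-algebra with real
rank zero and locally finite decomposition rank has tracial rank zero.
\end{ntheorem}
\en

\medskip
As in \cite{W3}, it follows from \cite{L2} that those algebras in this class which
satisfy the UCT are classified by $(K_{0},K_{0}^{+},[\be],K_{1})$.

\bn
\label{relative}
We deduce Theorem \ref{main} from a statement about one subalgebra at a time. Here
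the ambient algebra need not be simple or nuclear.

\smallskip
\begin{ntheorem}
Let $A$ be a unital $\Zh$-stable $C^{*}$-algebra with real rank zero, and let
$B \subset A$ be a separable $C^{*}$-subalgebra with $\be_{A} \in B$ and
$\dr B < \infty$. For every finite set $\Gh \subset B_{\sa}$ and $\varepsilon>0$ there
is a finite-dimensional $C^{*}$-subalgebra $D \subset A$ such that
\[
\dist(\be_{D}x,D)<\varepsilon \quad \forall \, x \in \Gh
\qquad \mbox{and} \qquad
\tau(\be_{D})>1-\varepsilon \quad \forall \, \tau \in T(A) \, .
\]
\end{ntheorem}
\en

\section{The strategy}

\bn
Call $t$ attainable if Theorem \ref{relative} holds, for \emph{all} $\Gh$ and
$\varepsilon$, with $t-\varepsilon$ in place of $1-\varepsilon$. An attainable $t$
gives a projection $p \in A_{\omega}$ of trace at least $t$ which commutes exactly
with $B$. The order zero approximations of $B$ can therefore be multiplied by
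$\be-p$ without any error. Inside that corner we make them orthogonal and extract a
finite-dimensional algebra covering a fixed proportion of $\be-p$. Lifting it to $A$
shows that a larger number is attainable. Arguments which gain a fixed proportion of
a remainder in an ultrapower are familiar from other contexts, for instance
\cite[Section 3]{CETWW}.
\en

\bn
The possibility of making the compression multiplicative in an ultrapower is raised
in \cite[3.3]{W3}. It is set aside there because the induction did not appear
feasible inside the ultrapower, and lifting would bring back almost multiplicative
maps. Three features of the present argument avoid this.

First, each step begins and ends with a statement about $A$ which holds for all
tolerances. Hence no errors accumulate, and no constants need be chosen for later
steps. Second, real rank zero is applied once per step, and before lifting. Thus we
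lift only matrix units, and never perturb an $n$-decomposable map. Third, we
estimate $\dist(\be_{D}x,D)$, which by \eqref{one-sided} includes the commutator
estimate. This dispenses with \cite[Lemma 5.4]{W3} and with the blockwise conditions
carried through \cite[Lemma 5.6]{W3} for its sake.
\en

\section{Order zero maps}

\bn
\label{colours}
Decomposition rank is used through the following lemma. Its proof is the
multiplicative domain estimate of \cite[Lemma 3.5]{KW}.

\smallskip
\begin{nlemma}
Let $B$ be unital with $\dr B \le n$, let $\Gh \subset B_{\sa}$ be finite and let
$\delta>0$. There are finite-dimensional $C^{*}$-algebras $F_{0},\ldots,F_{n}$ and
c.p.c.\ order zero maps $\varphi_{j}:F_{j} \to B$ such that the elements
$h_{j}:=\varphi_{j}(\be_{F_{j}})$ satisfy
\[
\sum_{j=0}^{n} h_{j} \ge \tfrac{1}{2}\be \qquad \mbox{and} \qquad
\dist(h_{j}x,\varphi_{j}(F_{j}))<\delta \quad \forall \, x \in \Gh, \ 0 \le j \le n \, .
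\]
\end{nlemma}

\begin{nproof}
We may assume that $\Gh$ consists of contractions. Choose $\psi$ and $\varphi$ as in
the definition of $\dr B \le n$ such that $\varphi\psi$ moves $\be$, and each $x$ and
$x^{2}$ for $x \in \Gh$, by less than $\min\{1/2,\delta^{2}/3\}$. Put
$\varphi_{j}:=\varphi|_{F_{j}}$. Then
$\sum_{j} h_{j}=\varphi(\be) \ge \varphi\psi(\be) \ge \frac{1}{2}\be$.

Represent $B$ faithfully and take a Stinespring dilation
$\varphi=V^{*}\varrho(\,\cdot\,)V$ with $\|V\| \le 1$. For $x \in \Gh$ set
$W:=\varrho(\psi(x))V-Vx$. Since $\psi(x)^{2} \le \psi(x^{2})$ and $V^{*}V \le \be$,
\[
W^{*}W \le (\varphi\psi(x^{2})-x^{2}) + x(x-\varphi\psi(x)) + (x-\varphi\psi(x))x \, ,
\]
so $\|W\|<\delta$. Finally,
$\varphi_{j}(\be_{F_{j}}\psi(x))-h_{j}x=V^{*}\varrho(\be_{F_{j}})W$.
\end{nproof}
\en

\bn
\label{cut}
Real rank zero turns a single order zero map into a finite-dimensional subalgebra.
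The discretization below goes back to \cite[Lemma 2.4]{W1}, and the spectral cut to
\cite[Section 4]{W2}.

\smallskip
\begin{nlemma}
Let $M$ be unital with real rank zero, $F$ finite-dimensional and $\Phi:F \to M$
c.p.c.\ of order zero; put $h:=\Phi(\be_{F})$. Suppose that $\Gh \subset M$ is finite,
$\lambda,\varepsilon>0$, and $\dist(hx,\Phi(F))<\lambda\varepsilon$ for all
$x \in \Gh$. Then there is a finite-dimensional $C^{*}$-subalgebra $E \subset M$,
possibly zero, whose unit $q$ satisfies
\[
q \ge h-2\lambda\be_{M} \qquad \mbox{and} \qquad
\dist(qx,E)<\varepsilon \quad \forall \, x \in \Gh \, .
\]
\end{nlemma}

\begin{nproof}
Let $u^{i}_{lm}$ be matrix units for $F$, where $i$ labels the simple summands, and
take $\pi$ as in \ref{facts}(b). Let $H_{i} \subset M$ be the hereditary subalgebra
generated by $\Phi(u^{i}_{11})$. Then $\pi(u^{i}_{11})$ acts as a unit on $H_{i}$, and
$\pi(u^{i}_{l1})H_{i}\pi(u^{i}_{1m}) \subset M$ because
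$\pi(u^{i}_{l1})\Phi(u^{i}_{11})=\Phi(u^{i}_{l1})$. By \ref{facts}(a) we can approximate
$\Phi(u^{i}_{11})$ by a self-adjoint $a_{i} \in H_{i}$ with finite spectrum. The elements
\[
\pi(u^{i}_{l1})\,b\,\pi(u^{i}_{1m}), \qquad b \in C^{*}(a_{i}),
\]
span a finite-dimensional $C^{*}$-subalgebra $C \subset M$, a direct sum of matrix
algebras over the $C^{*}(a_{i})$. Define a linear map $\Phi':F \to C$ by
$\Phi'(u^{i}_{lm}):=\pi(u^{i}_{l1})a_{i}\pi(u^{i}_{1m})$. Then $h':=\Phi'(\be_{F})$ is
self-adjoint and central in $C$. As $a_{i} \to \Phi(u^{i}_{11})$ we have
$\Phi' \to \Phi$, so we may arrange that
\[
\|h-h'\| \le \lambda \qquad \mbox{and} \qquad
\dist(h'x,C)<\lambda\varepsilon \quad \forall \, x \in \Gh \, .
\]
Let $q \in C$ be the spectral projection of $h'$ for $[\lambda,\infty)$ and put $E:=qC$.
Since $h' \le (1+\lambda)\be_{M}$, we have
$q \ge h'-\lambda\be_{M} \ge h-2\lambda\be_{M}$. The inverse $r$ of $qh'$ in $E$ satisfies
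$\|r\| \le 1/\lambda$, $qx=rh'x$ and $rC \subset E$. Hence $\dist(qx,E)<\varepsilon$ for
$x \in \Gh$.
\end{nproof}
\en

\section{Enlarging finite-dimensional approximations}

In this section $A$ and $B$ are as in Theorem \ref{relative} and $n:=\dr B$. We assume
$T(A) \neq \emptyset$, since otherwise $D=0$ satisfies that theorem. Being
infinite-dimensional, $\Zh$ contains pairwise orthogonal nonzero positive contractions
$z_{0},\ldots,z_{n}$. Fix any such elements and put
\[
c:=\min_{j}\tau_{\Zh}(z_{j}) \, .
\]
Then $0<c \le 1$, because $\Zh$ is simple.

\bn
\label{central}
\begin{nlemma}
For every separable $C^{*}$-subalgebra $S \subset A_{\omega}$ there are pairwise
orthogonal positive contractions $e_{0},\ldots,e_{n} \in A_{\omega} \cap S'$ such that
$\tau(e_{j}s) \ge c\,\tau(s)$ for all $j$, all $s \in S_{+}$ and all
$\tau \in T(A_{\omega})$.
\end{nlemma}

\begin{nproof}
Choose a dense sequence $s^{1},s^{2},\ldots$ in $S$, with $s^{m}$ represented by
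$(s^{m}_{k})_{k}$. Since $A \cong A \otimes \Zh^{\otimes \infty}$, a sufficiently distant
tensor factor gives a unital $*$-homomorphism $\iota_{k}:\Zh \to A$ with
$\|[\iota_{k}(z),s^{m}_{k}]\| \le \|z\|/k$ for $m \le k$ and $z \in \Zh$. The $\iota_{k}$
induce a unital $*$-homomorphism $\iota:\Zh \to A_{\omega} \cap S'$. For $s \in S_{+}$,
the functional $z \mapsto \tau(\iota(z)s)$ is positive and tracial, so it equals
$\tau(s)\tau_{\Zh}$. Put $e_{j}:=\iota(z_{j})$.
\end{nproof}
\en

\bn
\begin{ndefn}
A number $t \in [0,1]$ is attainable if, for every finite $\Gh \subset B_{\sa}$ and
$\varepsilon>0$, there is a finite-dimensional $C^{*}$-subalgebra $D \subset A$, possibly
zero, with
\begin{equation}
\label{attainable}
\dist(\be_{D}x,D)<\varepsilon \quad \forall \, x \in \Gh
\qquad \mbox{and} \qquad
\tau(\be_{D})>t-\varepsilon \quad \forall \, \tau \in T(A) \, .
\end{equation}
\end{ndefn}
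\en

\bn
\label{step}
\begin{nlemma}
If $t$ is attainable, then so is $t':=t+\frac{c}{4}(1-t)$.
\end{nlemma}

\begin{nproof}
As $B$ is separable, there are finite-dimensional $C^{*}$-subalgebras $D_{k} \subset A$,
with units $p_{k}$, such that
\begin{equation}
\label{sequence}
\dist(p_{k}x,D_{k}) \to 0 \quad \forall \, x \in B_{\sa}
\qquad \mbox{and} \qquad
\tau(p_{k})>t-\tfrac{1}{k} \quad \forall \, \tau \in T(A) \, .
\end{equation}
By \eqref{one-sided}, the projection $p:=(p_{k})_{k} \in A_{\omega}$ commutes with $B$. Put
$f:=\be-p$. The corner
\[
M:=fA_{\omega}f=\prod\nolimits_{\omega}(\be-p_{k})A(\be-p_{k})
\]
has real rank zero by \ref{facts}(a). Take $e_{0},\ldots,e_{n}$ from Lemma \ref{central}
for $S:=C^{*}(B,f)$.

Now let a finite set $\Gh \subset B_{\sa}$ and $\varepsilon>0$ be given. Put $\lambda:=c/8$
and take $F_{j}$, $\varphi_{j}$ and $h_{j}$ from Lemma \ref{colours} for
$\delta:=\lambda\varepsilon/(n+1)$. The $e_{j}f$ are pairwise orthogonal positive
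contractions in $M$ which commute with $B$. Therefore
\[
\Phi:F:=F_{0} \oplus \ldots \oplus F_{n} \to M, \qquad
\Phi(y_{0},\ldots,y_{n}):=\sum_{j=0}^{n}e_{j}f\varphi_{j}(y_{j}),
\]
is c.p.c.\ of order zero. With $h:=\Phi(\be_{F})=\sum_{j}e_{j}fh_{j}$ we have
\[
h \cdot fx-\Phi(y_{0},\ldots,y_{n})=\sum_{j=0}^{n}e_{j}f\,(h_{j}x-\varphi_{j}(y_{j})) \, ,
\]
whence $\dist(h \cdot fx,\Phi(F))<\lambda\varepsilon$ for $x \in \Gh$. Lemma \ref{cut},
applied to $f\Gh \subset M$, gives a finite-dimensional $E \subset M$ whose unit $q$
satisfies $q \ge h-\frac{c}{4}f$ and $\dist(qx,E)<\varepsilon$ for $x \in \Gh$. Since
$fh_{j} \in S_{+}$ and $\sum_{j}h_{j} \ge \frac{1}{2}\be$, every $\tau \in T(A_{\omega})$
satisfies
\begin{equation}
\label{gain}
\tau(q) \ge c\sum_{j=0}^{n}\tau(fh_{j})-\tfrac{c}{4}\tau(f) \ge \tfrac{c}{4}\tau(f) \, .
\end{equation}

By \ref{facts}(c), the inclusion $E \subset M$ lifts to $*$-homomorphisms
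$\sigma_{k}:E \to (\be-p_{k})A(\be-p_{k})$. Then $D_{k}':=D_{k} \oplus \sigma_{k}(E)$ is a
finite-dimensional $C^{*}$-subalgebra of $A$ with unit $p_{k}':=p_{k}+\sigma_{k}(q)$. For
$x \in \Gh$ choose $y \in E$ with $\|qx-y\|<\varepsilon$. By \eqref{sequence},
\[
\lim_{k \to \omega}\dist(p_{k}'x,D_{k}') \le
\lim_{k \to \omega}\big(\dist(p_{k}x,D_{k})+\|\sigma_{k}(q)x-\sigma_{k}(y)\|\big)
=\|qx-y\|<\varepsilon \, .
\]
Next, let $\tau_{k}$ minimize $\tau \mapsto \tau(p_{k}')$ on the compact set $T(A)$, and
define $\tau_{\omega} \in T(A_{\omega})$ by
$\tau_{\omega}((a_{k})_{k}):=\lim_{k \to \omega}\tau_{k}(a_{k})$. Then
$\tau_{\omega}(p) \ge t$ by \eqref{sequence}, and \eqref{gain} gives
\[
\lim_{k \to \omega}\,\min_{\tau \in T(A)}\tau(p_{k}')=\tau_{\omega}(p)+\tau_{\omega}(q)
\ge \tau_{\omega}(p)+\tfrac{c}{4}(1-\tau_{\omega}(p)) \ge t' \, .
\]
Thus, for all $k$ in some set belonging to $\omega$, the algebra $D_{k}'$ satisfies
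\eqref{attainable} with $t'$ in place of $t$.
\end{nproof}
\en

\bn
{\sc Proof of Theorem \ref{relative}:} The zero subalgebra shows that $0$ is attainable.
By Lemma \ref{step}, so is $t_{m}:=1-(1-\frac{c}{4})^{m}$ for every $m \in \N$. Choose $m$
with $t_{m}>1-\varepsilon/2$ and apply \eqref{attainable} with $t_{m}$ and $\varepsilon/2$.
\hfill\rule[-.2ex]{.25em}{1.8ex}
\en

\section{The proof of Theorem \ref{main}}

Let $A$ be as in Theorem \ref{main}. By separability there are $C^{*}$-subalgebras
$B_{k} \subset A$ of finite decomposition rank with $\dist(x,B_{k}) \to 0$ for all
$x \in A$. For large $k$, the algebra $B_{k}$ contains an element invertible in $A$, and
hence contains $\be_{A}$; we discard the other terms. Extending the maps $\psi$ for the
$B_{k}$ to $A$ by Arveson's theorem shows that $A$ is nuclear, and in particular exact.
Each $B_{k}$ has a tracial state by \ref{facts}(e). Extend these to states on $A$; any
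weak-$*$ cluster point of the extensions is tracial, so $T(A) \neq \emptyset$.

Let $\Fh$, $\varepsilon$ and $a$ be as in Definition \ref{d-tr0}. Passing to real and
imaginary parts and halving $\varepsilon$, we may assume that $\Fh \subset A_{\sa}$. By
real rank zero, $\overline{aAa}$ contains a nonzero projection $e$. As $A$ is simple and
$T(A)$ is compact, we may decrease $\varepsilon$ so that $\varepsilon<\tau(e)$ for all
$\tau \in T(A)$.

Choose $k$ and a finite set $\Gh \subset (B_{k})_{\sa}$ such that every element of $\Fh$
lies within $\varepsilon/2$ of $\Gh$. Theorem \ref{relative}, applied to $B_{k}$, $\Gh$
and $\varepsilon/2$, yields a finite-dimensional $D \subset A$ whose unit $p$ satisfies
\[
\dist(px,D)<\varepsilon \quad \forall \, x \in \Fh
\qquad \mbox{and} \qquad
\tau(\be_{A}-p)<\tau(e) \quad \forall \, \tau \in T(A) \, .
\]
The first inequality gives \ref{d-tr0}(i), by \eqref{one-sided}. The second shows that
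$p \neq 0$ and, by \ref{facts}(f), that $\be_{A}-p$ is equivalent to a subprojection of
$e$. This is \ref{d-tr0}(ii), so $A$ has tracial rank zero.
\hfill\rule[-.2ex]{.25em}{1.8ex}

\end{document}
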